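# Naïve blowups in all dimensions and canonical birationally commutative factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a noetherian connected graded algebra generated in degree one. We prove that $R$ always has a universal birationally commutative factor. This factor is a naïve blowup, with centre of arbitrary dimension, exactly when tails of point modules have a projective coarse moduli scheme. This generalizes theorems of Rogalski–Zhang and Nevins–Sierra. We also extend the Rogalski–Stafford classification of birationally geometric surfaces to all dimensions, and we show that the point space of $R$ need not be noetherian.

## 1. Introduction

The field $k$ is algebraically closed, of any characteristic and cardinality. Throughout, $R$ is a left and right noetherian connected graded $k$-algebra generated in degree one.

A *point module* over a commutative $k$-algebra $A$ is a graded quotient $M$ of $R\otimes A$ with every $M_n$ an invertible $A$-module. Let $Y_\infty$ be the functor of point modules, which we assume nonempty, and let $\Psi$ be the shift. The functor of *tails of points* is $\mathsf H=\varinjlim(Y_\infty,\Psi)$ [NS, Lemma 2.12]. Corepresentability refers to schemes of finite type. Put
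$$\mathfrak a=\{r\in R: r\text{ annihilates every point module}\}.$$

Let $X$ be a scheme with an automorphism $\sigma$, an invertible sheaf $L$ and a closed subscheme $Z=V(I)$. Write
$$L_n=L\otimes\sigma^*L\otimes\cdots\otimes\sigma^{(n-1)*}L,\qquad I_n=I\cdot\sigma^*I\cdots\sigma^{(n-1)*}I,\qquad Z_n=V(I_n).$$
The *naïve blowup* $R(X,L,\sigma,Z)=\bigoplus H^0(I_nL_n)$ is a subring of $B(X,L,\sigma)=\bigoplus H^0(L_n)$. Points of schemes need not be closed. We write $\operatorname{Per}X$ for the set of points with finite orbit; it contains all associated points.

### Previous results

Rogalski and Zhang [RZ] proved that if $R$ is strongly noetherian, then $R/\mathfrak a$ equals some $B(X,L,\sigma)$ in large degree.

Nevins and Sierra [NS, Theorem 1.2] assume that $k$ is uncountable and that:

- (i) a projective scheme $X$ corepresents $\mathsf H$, giving $p:Y_\infty\to X$;
- (ii) $X$ is a variety of dimension $\ge2$, and is either a surface or locally factorial along the indeterminacy locus of $p^{-1}$;
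- (iii) $\mathsf H(k)\to X(k)$ is bijective;
- (iv) the indeterminacy locus of $p^{-1}$ is countable.

They obtain a map $R\to B(X,L,\sigma)$ that is universal for maps to birationally commutative algebras. Its image is, in large degree, a naïve blowup at a finite subscheme with critically dense orbits.

Rogalski and Stafford [RS] treat domains with graded quotient ring $k(X_0)[t^{\pm1};\sigma]$, where $\sigma$ is an automorphism of a projective *surface* $X_0$. They prove that these are naïve blowups in large degree, and ask for a version in arbitrary dimension. Sierra [Si] removed generation in degree one in GK-dimension three. I know of no earlier extension to centres of positive dimension.

### New results

**Definition.** A *blowup presentation* of a graded algebra $S$ is a graded embedding $S\subseteq B(X,L,\sigma)$, with $X$ a projective scheme and $L$ $\sigma$-ample, such that the base scheme $Z$ of $S_1$ satisfies:

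- (P1) $Z$ contains no periodic point, and $\operatorname{depth}\mathcal O_{X,z}\ge2$ for all $z\in Z$;
- (P2) for $n\gg0$, we have $S_n=H^0(X,I_nL_n)$, and these sections define an immersion of $X\smallsetminus Z_n$.

**Theorem A.** *The algebra $R/\mathfrak a$ embeds in $Q[t;\sigma]$ for a commutative artinian algebra $Q$. Every graded homomorphism $R\to A[t;\tau]$, with $A$ commutative noetherian and $\tau\in\operatorname{Aut}_kA$, kills $\mathfrak a_n$ for $n\gg0$.*

The universal property is essentially [NS, Theorem 4.10]. The embedding is new: in [NS] it requires (i), (iii), (iv) and an integral $X$.

**Theorem B.** *The following are equivalent.*

- (a) *$R/\mathfrak a$ has a blowup presentation.*
- (b) *A projective scheme $X$ corepresents $\mathsf H$, and $\mathsf H(\mathbb K)\to X(\mathbb K)$ is bijective for every algebraically closed field $\mathbb K\supseteq k$.*
- (c) *There are a projective scheme $X_0$ with an automorphism and an equivariant morphism $\mathsf H\to X_0$ that has countable fibres on $\mathbb K$-points, for some uncountable algebraically closed $\mathbb K\supseteq k$.*

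*In this case the schemes in* (a) *and* (b) *coincide, every forward orbit meets $Z$ finitely often, and the indeterminacy locus of $p^{-1}$ is $\bigcup_{n\ge0}\sigma^{-n}Z$.*

Here $X$ may be reducible or nonreduced, and $Z$ may have positive dimension.

**Theorem C.** *Let $R$ be a domain with graded quotient ring $k(X_0)[t^{\pm1};\sigma]$, where $\sigma$ is an automorphism of a projective variety $X_0$ of any dimension. Then $R$ has a blowup presentation on a variety birational to $X_0$.*

This answers the question of Rogalski and Stafford. Together with Theorem B, it shows that (i) and (iii) hold automatically for these algebras.

**Corollary D.** *Let $k$ be uncountable and assume only* (i) *and* (iii). *Then there is a map $R\to R(X,L,\sigma,Z)$, with $L$ $\sigma$-ample, that is surjective in large degree and universal as in Theorem A. If* (iv) *holds, then $Z$ is finite. If moreover $X$ is a variety, the points of $Z$ have critically dense orbits.*

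Theorem 1.2(3) of [NS] also asserts that $Y_\infty$ is noetherian, and [NS] conjectures this for every $R$. Example 9.2 shows that both statements fail.

The proofs rest on periodic points: the point schemes stabilize near them, and they detect noetherian bimodules. We use bimodule algebras as in [VdB, KRS], and the conductor argument in §5 follows the strategy of Artin and Stafford [AS]. Deducing finite projective dimension from transversality to singular strata (§4) is an idea I recall from Sierra's work on geometric idealizers. The determinant argument after it goes back to MacRae.

## 2. Periodic points

Let $\sigma$ be an automorphism of a noetherian scheme $X$. Call $\Lambda\subseteq\mathbb Z$ *$r$-dense* if it meets every block of $r$ consecutive integers. The descending chain condition on closed sets gives two facts.

- **(D1)** If $C$ is closed and $\sigma C\subseteq C$, then $\sigma C=C$ and the generic points of $C$ are periodic.
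- **(D2)** If $U$ is open, there is $r$ such that $\{i:\sigma^ix\in U\}$ is $r$-dense for every $x\in\bigcup_i\sigma^iU$. This union is $X$ if $U\supseteq\operatorname{Per}X$.

Let $\mathbb P=\mathbb P(R_1)$, and let $Y_n\subseteq\mathbb P^{\times n}$ be the truncated point schemes. Let $\phi,\psi:Y_{n+1}\to Y_n$ forget the last and the first coordinate, respectively. Then $Y_\infty=\varprojlim_\phi Y_n$, and $\psi$ induces $\Psi$. Let $Y_n'$ be the schematic image of $Y_m\to Y_n$ for $m\gg0$. We use two known results.

- **(F1)** [RS, Corollary 2.7] If $y_n\in Y_n$ and $\phi(y_{n+1})=y_n$ for all $n$, then $\phi$ is an isomorphism over a neighbourhood of $y_n$ for $n\gg0$. The same holds for $\psi$.
- **(F2)** [NS, Proposition 2.3] A morphism from $Y_\infty$ to a scheme of finite type factors through some $Y_n'$.

For $y=(y_n)\in|Y_\infty|:=\varprojlim|Y_n|$, put $\mathcal O_y=\mathcal O_{Y_n,y_n}$ for $n\gg0$. This noetherian local ring carries a point module $M(y)$. Every point module over a local ring is a base change of some $M(y)$. Primes of $\mathcal O_y$ give points of $|Y_\infty|$.

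Since $R$ is noetherian, it is finitely presented. Fix $N\ge1$ such that its relations have degree at most $N+1$. Projection to the last $N$ coordinates gives
$$Y_{n+1}=Y_n\times_{Y_N}Y_{N+1}\qquad(n\ge N).\tag{2.1}$$

**Lemma 2.1.** *A local section of $\mathcal O_{Y'_n}$ that vanishes on all point modules over finite local $k$-algebras is zero.*

*Proof.* The maps $Y'_{m+1}\to Y'_m$ are proper and schematically dominant. Hence the supports of the pullbacks of a nonzero section surject onto one another. Choose a compatible sequence $y$ of $k$-points in these supports. The section is nonzero in $\mathcal O_y$, hence in some $\mathcal O_y/\mathfrak m_y^e$. ∎

Call a fibre *trivial* if it is the spectrum of the residue field of the base point. A proper morphism is a closed immersion over a neighbourhood of any point with trivial fibre.

**Lemma 2.2.**

- (a) *Let $y\in|Y_\infty|$. For $j\gg0$ and all $n\ge N$, the fibre of $Y_n\to Y_N$ over $(\Psi^jy)_N$ is trivial.*
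- (b) *If $y$ is periodic, then* (a) *holds with $j=0$, and $\mathcal O_y=\mathcal O_{Y_n',y_n}$ for $n\ge N$. Moreover $\Psi^*:\mathcal O_{\Psi y}\to\mathcal O_y$ is an isomorphism and $\Psi^{-1}(\Psi y)=\{y\}$.*
- (c) *Let $X$ be of finite type with an automorphism $\sigma$. Give $\Omega=\varprojlim|X\times Y_n|$ the limit of the constructible topologies. Every nonempty closed subset stable under $\sigma\times\Psi$ contains a periodic point.*

*Proof.* (a) By (F1) and (2.1), the fibre of $Y_{N+1}\to Y_N$ over $(\Psi^jy)_N$ is trivial for all large $j$. Now use (2.1) and induction on $n$.

(b) The first two claims follow from (a). The others follow from (F1) for $\psi$, applied to the finitely many sequences $n\mapsto(\Psi^{i-n}y)_n$. Here exponents are read modulo the period of $y$.

(c) The space $\Omega$ is compact Hausdorff, so the given set contains a minimal nonempty closed stable set $C$. Any nonempty subset of a noetherian scheme has a point that is isolated in the constructible topology: take one with minimal Zariski closure.

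Put $C_0=C$. Recursively choose $\omega_n$ isolated in the image of $C_{n-1}$ in $X\times Y_n$, and let $C_n$ be the set of points of $C_{n-1}$ over $\omega_n$. Each $C_n$ is open in $C$. By (F1), $C_n$ is a single point $\omega$ for $n\gg0$. By minimality, the iterates $(\sigma\times\Psi)^i\omega$ with $i\ge1$ are dense in $C$. So one of them equals $\omega$. ∎

## 3. Proof of Theorem A

Point modules are torsion-free: if $m\in M_i$ and $mR_j=0$, then $m=0$. For a graded ideal $J$ and large $n$ we have $J_{n+j}=R_jJ_n=J_nR_j$, and hence $M_0J_{n+j}=M_jJ_n$. It follows that
$$M_jJ=0\text{ for some }j\quad\Longrightarrow\quad MJ=0.\tag{3.1}$$

**The embedding.** Replace $R$ by $S=R/\mathfrak a$; this does not change $Y_\infty$. For a nonzero graded ideal $J$, put
$$\Sigma(J)=\{y\in|Y_\infty|:M(y)J\ne0\}.$$
This set is nonempty. It is closed, because $M(y)J=0$ means that finitely many sections vanish near some $y_n$. It is $\Psi$-stable by (3.1), because the shift of $M(y)$ is a base change of $M(\Psi y)$.

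Call a nonzero graded ideal $U$ *uniform* if any two nonzero graded ideals inside it have nonzero intersection. By noetherianity, every nonzero graded ideal contains a uniform one. For uniform $U$, the sets $\Sigma(J)$ with $0\ne J\subseteq U$ have the finite intersection property. By compactness and Lemma 2.2(c), they share a periodic point $y$. Thus $U\cap\operatorname{Ann}M(y)=0$.

Put $K_0=S$. As long as $K_{i-1}\ne0$, choose a uniform $U_i\subseteq K_{i-1}$ and a corresponding point $y^{(i)}$, and put $K_i=K_{i-1}\cap\operatorname{Ann}M(y^{(i)})$. The sum of the $U_i$ is direct, so some $K_i$ is zero.

Let $A=\prod\mathcal O_y$, where $y$ runs over the orbits of the $y^{(i)}$. By Lemma 2.2(b), $\Psi$ induces an automorphism $\sigma$ of $A$. Trivializing the degree-one part of the point module over $A$ gives a linear map $v:S_1\to A$. The assignment $r\mapsto v(r)t$ extends to a homomorphism $S\to A[t;\sigma]$. Its kernel is the annihilator of this point module, which is zero.

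By primary decomposition, for large $e$ the ring $A$ embeds equivariantly in
$$Q=\prod_{\mathfrak q\in\operatorname{Ass}A}A_{\mathfrak q}/\mathfrak q^eA_{\mathfrak q}.$$
The residue fields of $Q$ are those of periodic points of $|Y_\infty|$. Since $k$ is infinite, $v(S_1)$ contains a unit. After rescaling $t$ we therefore have
$$S=\bigoplus_nV_nt^n\subseteq Q[t;\sigma],\qquad V_n=V\sigma(V)\cdots\sigma^{n-1}(V),\qquad1\in V.\tag{3.2}$$
We write $\delta:\operatorname{Spec}Q\to Y_\infty$ for the point module $Q[t;\sigma]$.

**The universal property.** Let $\alpha:R\to A[t;\tau]$ be given. As above, we reduce to the case where $A$ is artinian and $\tau$ permutes its local factors transitively. If $\alpha(R_1)t^{-1}$ generates the unit ideal, then $A[t;\tau]$ is a point module, so $\alpha(\mathfrak a)=0$. Otherwise $\alpha(R_1)t^{-1}$ lies in a maximal ideal $\mathfrak m$. Then $\alpha(R_n)t^{-n}\subseteq\mathfrak m\,\tau(\mathfrak m)\cdots\tau^{n-1}(\mathfrak m)=0$ for $n\gg0$. ∎

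**Remark.** In [NS, §4], the maps $\theta$ and $\theta^e$ restrict multilinear forms to $Y_n$ and to $Y_n^e=\bigcap_i\phi^i\psi^i(Y_{n+2i})$. One has $\ker\theta\subseteq\mathfrak a\subseteq J:=\ker\theta^e$. For large $d$ and then large $i$, we get $J_{d+2i}=R_iJ_dR_i\subseteq\ker\theta$. So these ideals agree in large degree, as Nevins and Sierra suspected. By torsion-freeness, $J=\mathfrak a$.

## 4. Good models and the line bundle

Let $X$ be of finite type with an automorphism $\sigma$. For each affine open $U$, the ring $\mathcal O(U)\otimes R$ is noetherian. Call a graded quasi-coherent $\mathcal O_X\otimes R$-module *finite* if it is locally finitely generated. Subquotients of finite modules are finite.

**Lemma 4.1.** *Suppose that $\bigoplus\mathcal N_n$ is a finite right module and $\bigoplus\sigma^{-n*}\mathcal N_n$ is a finite left module. If for $n\gg0$ the sheaf $\mathcal N_n$ vanishes at all periodic points, then $\mathcal N_n=0$ for $n\gg0$.*

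*Proof.* For large $n$, the supports satisfy $C_{n+1}\subseteq C_n\cap\sigma^{-1}C_n$. They stabilize at a closed set $C$ with $\sigma C\subseteq C$. By (D1), $C$ is empty. ∎

Let $S$ be noetherian and of the form (3.2). A *good model* of $S$ is a proper scheme $X$ with an automorphism $\sigma$ and an equivariant morphism $\xi:\operatorname{Spec}Q\to X$ such that:

- (G1) $\mathcal O_X\to\mathcal Q:=\xi_*\mathcal O$ is injective;
- (G2) for some $N\ge1$, the map $\delta_N:\operatorname{Spec}Q\to\mathbb P^{\times N}$ extends to an immersion of an open set containing $\operatorname{Per}X$;
- (G3) $X$ is projective, or $X$ is a variety receiving an equivariant birational morphism from a projective variety.

Put $\mathcal F_n=\mathcal O_XV_n\subseteq\mathcal Q$. Then $\bigoplus\mathcal F_n$ is a cyclic right module and $\bigoplus\sigma^{-n*}\mathcal F_n$ is a cyclic left module. At each periodic point $x$, the stalk $\mathcal F_{n,x}$ is freely generated by a unit of $\mathcal Q_x$.

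The next result replaces local factoriality.

**Proposition 4.2.** *On a good model there is an invertible sheaf $L$ with $\mathcal F_1\subseteq L\subseteq\mathcal Q$ such that $Z=V(\mathcal F_1L^{-1})$ satisfies* (P1).

*Proof.* Put $d=\dim X$, $\Gamma_0=X_{\rm red}$ and $\Gamma_{i+1}=(\operatorname{Sing}\Gamma_i)_{\rm red}$. These subschemes are invariant. Computing locally with free resolutions of $\mathcal O_{\Gamma_i}$, we see that Lemma 4.1 applies to $\mathcal Tor_b(\mathcal O_{\Gamma_i},\mathcal F_n)$ for each $b\ge1$. Take $n$ so large that these sheaves vanish for all $i$ and all $1\le b\le d+1$.

If $x\in\Gamma_i\smallsetminus\Gamma_{i+1}$, then $\mathcal O_{\Gamma_i,x}$ is regular of dimension at most $d$. The change-of-rings spectral sequence gives $\operatorname{Tor}_{d+1}^{\mathcal O_x}(k(x),\mathcal F_{n,x})=0$. So $\mathcal F_n$ has finite projective dimension everywhere.

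The associated points of $\mathcal F_n$ lie in the image of $\xi$, where $\mathcal F_n$ is invertible. By the Auslander–Buchsbaum formula, the open set $j:U_n\hookrightarrow X$ where $\mathcal F_n$ is invertible contains every point of depth at most one. In particular, $j_*\mathcal O_{U_n}=\mathcal O_X$.

Locally on $X$, the determinant of a finite free resolution trivializes $\mathcal F_n|_{U_n}$. Therefore $D_n=j_*j^*\mathcal F_n\subseteq\mathcal Q$ is invertible.

Set $L=D_{n+1}(\sigma^*D_n)^{-1}$. Since $\mathcal F_1\cdot\sigma^*\mathcal F_n=\mathcal F_{n+1}$, we have $\mathcal F_1=L$ on $U_{n+1}\cap\sigma^{-1}U_n$. This open set contains all periodic points and all points of depth at most one. Hence $\mathcal F_1\subseteq L$ everywhere, and (P1) holds. ∎

## 5. Vanishing and surjectivity

In this section we make the following assumption.

> **(H)** $X$ is proper and satisfies (G3), and $R\to B(X,L,\sigma)$ is a graded homomorphism with image $S$. The base scheme $Z=V(I)$ of $R_1$ contains no periodic point. For some $N\ge1$, the sections $R_N$ define an immersion $f$ of an open set $U\supseteq\operatorname{Per}X$.

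By Proposition 4.2, a good model gives such data. We may increase $N$ by shrinking $U$. Hypothesis (H) passes to Veronese subrings and, when $X$ is projective, to invariant closed subschemes. Put $\mathcal F_n=I_nL_n$ and $T=\bigoplus H^0(\mathcal F_n)$.

**Theorem 5.1.** *Under* (H), *$X$ is projective, $L$ is $\sigma$-ample, and $S_n=T_n$ for $n\gg0$.*

### Positivity

**Lemma 5.2.** *Given $\ell$ and $r$, there is $c>0$ such that the following holds for all large $n$. If $\Lambda$ is $r$-dense and $P$ is a real polynomial of degree at most $\ell$ with $P\ge0$ on $\Lambda$, then both $\sum_{i\in\Lambda\cap[0,n)}P(i)$ and $\sum_{0\le i<n}P(i)$ are at least $cn\max_{[0,n]}|P|$.*

*Proof.* Write $\|P\|$ for the maximum. Rescaling to $[0,1]$ and comparing norms gives $\int_0^n|P|\ge c_1n\|P\|$ and $|P'|\le c_2\|P\|/n$ on $[0,n]$. The positive constants depend only on $\ell$. Every point of $[0,n]$ is within distance $r$ of $\Lambda\cap[0,n)$. Hence
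$$c_1n\|P\|\le2r\sum_{i\in\Lambda\cap[0,n)}P(i)+c_2r\|P\|,\qquad P\ge-c_2r\|P\|/n\ \text{ on }[0,n].$$
Both estimates follow. ∎

*Proof that $X$ is projective and $L$ is $\sigma$-ample.* We use [RZ, Proposition 3.5] together with [SZ]. They show that an automorphism of a projective variety is quasi-unipotent on numerical divisor classes if $K[t;\sigma]$ contains a noetherian connected graded subalgebra whose ratios in some degree generate the function field $K$. Apply this to the reduced components of $X$, after passing to a Veronese, or to the projective variety in (G3). It follows that $\sigma$ is quasi-unipotent on $N^1(X)$.

Pass to a Veronese so that $\sigma$ is unipotent on $N^1(X)$ and $N=1$. Take $r$ as in (D2) for $U$. For a curve $C$, the function $P(i)=\sigma^{i*}L\cdot C$ is a polynomial of bounded degree. It is nonnegative whenever $\sigma^iC$ meets $U$. By Lemma 5.2 there is $n$ such that $L_n$ and all $L_n\otimes\sigma^{i*}L^{-1}$, for $0\le i<r$, are nef.

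Given a subvariety $W$, choose $0\le i<r$ such that $\sigma^iW$ meets $U$. Then $\sigma^{i*}L|_W$ is big. So $L_n|_W$ is nef and big, and $L_n^{\dim W}\cdot W>0$. By the Nakai–Moishezon criterion for proper schemes, $L_n$ is ample. Quasi-unipotence and ampleness of some $L_n$ imply $\sigma$-ampleness [Ke, Theorem 1.3]. ∎

### Vanishing

**Lemma 5.3.** *If $\mathcal N$ is a finite $\mathcal O_X\otimes R$-module, then each $H^q(X,\mathcal N)$ is a finitely generated $R$-module. For $\mathcal O(1)$ ample, $H^q(X,\mathcal N(a))=0$ for $q>0$ and $a\gg0$.*

*Proof.* Both claims hold for finite sums of shifts of the modules $\mathcal O(-b)\otimes R$. Every finite module is a quotient of such a sum, with finite kernel. Use descending induction on $q$. ∎

An *$\mathcal F$-module* is a graded sheaf with associative unital maps $\mathcal N_n\otimes\sigma^{n*}\mathcal F_m\to\mathcal N_{n+m}$. It is a right $\mathcal O_X\otimes R$-module with the same submodules. For a coherent sheaf $\mathcal E$, let $\mathcal E\langle d\rangle$ be the finite $\mathcal F$-module with components $\mathcal E\otimes\sigma^{d*}\mathcal F_{n-d}$ for $n\ge d$. A map $\mathcal E\to\mathcal N_d$ induces a map $\mathcal E\langle d\rangle\to\mathcal N$.

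**Proposition 5.4.** *For every finite $\mathcal F$-module $\mathcal N$, we have $H^q(X,\mathcal N_n)=0$ for $q>0$ and $n\gg0$.*

*Proof.* A finite module supported on finitely many periodic subvarieties has a finite filtration in which each factor is killed by the ideal of one of them. So we may assume that $\mathcal N$ is killed by the ideal of a periodic subvariety $\Gamma$. We argue by induction on $\dim\Gamma$.

Put $\mathcal G_n=\mathcal F_n\otimes\mathcal O_\Gamma$. By Lemma 5.3 there is a very ample $\mathcal A$ with
$$H^q(\mathcal A\otimes\mathcal G_n)=0\qquad\text{for all }q>0\text{ and all }n\ge0.\tag{5.1}$$
Choose $m\ge N$ such that $\tau=\sigma^m$ fixes $\Gamma$ and is unipotent on $N^1(X)$. By Lemma 4.1, the map $\mathcal G_{mn}\to L_{mn}|_\Gamma$ is injective for $n\gg0$.

*Step 1: one section.* The image $\bar S$ of $R^{(m)}$ on $\Gamma$ is a noetherian domain with graded quotient ring $k(\Gamma)[t^{\pm1};\tau]$. Let $a_0,\dots,a_s$ be nonzero sections generating $\mathcal A|_\Gamma$. Choose a common right denominator $0\ne u\in\bar S$ of large degree, so that $(a_i/a_0)u\in\bar S$ for all $i$. The rational section $b=u/a_0=((a_i/a_0)u)/a_i$ is regular everywhere. After replacing $m$ by a multiple, we thus have a section $b$ of $\mathcal A^{-1}\otimes\mathcal G_m$ that generates it on a dense open set $\Gamma^\circ\subseteq\Gamma$.

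*Step 2: generation.* Let $\Gamma'=\Gamma\smallsetminus\bigcup_i\tau^i\Gamma^\circ$. By (D2), for $x\in\Gamma\smallsetminus\Gamma'$ the set $\Lambda=\{i:\tau^ix\in\Gamma^\circ\}$ is $r$-dense, with $r$ independent of $x$. Put
$$\mathcal A_\Lambda=\bigotimes_{i\in\Lambda\cap[0,n)}\tau^{i*}\mathcal A.$$
Multiply the sections $\tau^{i*}b$ for $i\in\Lambda\cap[0,n)$ by arbitrary sections of $\tau^{i*}\mathcal G_m$ for the other $i\in[0,n)$. These products generate $\mathcal A_\Lambda^{-1}\otimes\mathcal G_{mn}$ at $x$.

Let $\mathcal N$ be generated in degrees at most $d$, where $m\mid d$, and put $\mathcal E=\sigma^{-d*}\mathcal N_d$. By Fujita's vanishing theorem and Castelnuovo–Mumford regularity, there is $a\ge0$ such that $\mathcal E\otimes\mathcal A^a\otimes D$ is globally generated for every nef $D$.

Apply Lemma 5.2 to $P(i)=\tau^{i*}\mathcal A\cdot C$ for each curve $C$. It shows that $\mathcal A_\Lambda\otimes\tau^{n*}\mathcal A^{-1}\otimes\mathcal A^{-a}$ is nef for a large $n$ independent of $x$. Hence $\mathcal E\otimes\mathcal G_{mn}\otimes\tau^{n*}\mathcal A^{-1}$ is generated by global sections outside $\Gamma'$. With $e=d+mn$, the same follows for $\mathcal N_e\otimes\sigma^{e*}\mathcal A^{-1}$.

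*Step 3: induction.* We obtain a map $\mathcal P\to\mathcal N$, where $\mathcal P$ is a finite sum of copies of $(\sigma^{e*}\mathcal A|_\Gamma)\langle e\rangle$. By (5.1), $\mathcal P$ has no higher cohomology. In large degree the cokernel is supported on $\Gamma'$, so it has no higher cohomology by induction. The kernel $\mathcal K$ is finite and is killed by the ideal of $\Gamma$. For $q>0$ and $n\gg0$, the group $H^q(\mathcal N_n)$ is therefore a quotient of $H^{q+1}(\mathcal K_n)$. Descending induction on $q$ completes the proof. ∎

Thus $H^0$ is exact on finite $\mathcal F$-modules in large degree. Let $\mathcal N$ be finite and let $E\subseteq H^0(\mathcal N)$ be a graded $S$-submodule. If $\mathcal O_XE$ is generated in degrees at most $d$, then $(E_d\otimes\mathcal O_X)\langle d\rangle$ surjects onto $(\mathcal O_XE)_{\ge d}$. Hence
$$H^0(\mathcal O_XE_n)=E_dT_{n-d}\qquad(n\gg0).\tag{5.2}$$

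### Supports of point modules

Say that an $S$-point module $M$ over $A$ *lies over* $x\in X(A)$ if every map $S_n\otimes A\to M_n$ factors through $x^*\mathcal F_n$.

**Proposition 5.5.** *Suppose that $R=S$ and $S_n=T_n$ for $n\gg0$. Then every point module lies over a unique point $p(M)$. The morphism $p$ factors through $Y'_n$ for $n\gg0$, and $p\Psi=\sigma p$.*

*Proof.* First let $A$ be a finite local $k$-algebra. Write $M=(S\otimes A)/E$ and $\mathcal N=(\mathcal F\otimes_kA)/\mathcal O_XE$. By (5.2), $H^0(\mathcal N_n)=M_n$ for $n\gg0$.

The supports of the $\mathcal N_n$ stabilize at a closed set $C$. Restricting to any finite set of closed points of $C$ and using exactness shows that the set has at most $\dim_kA$ elements. So $C$ is finite, and it lies in an affine open set $\operatorname{Spec}B$.

For $n\gg0$, the ring $B$ acts on $M_n$, commuting with $A$ and $S$. This gives a homomorphism $B\to\operatorname{End}_A(M_n)=A$ independent of $n$, that is, a point $x\in X(A)$. The required factorization holds for large $n$, and hence for all $n$ by torsion-freeness.

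Now fix a very ample $\mathcal O(1)$. Choose $n$ such that $H^0(\mathcal O(1))\otimes H^0(\mathcal F_n(-1))\to T_n=S_n$ is onto. For $e\in H^0(\mathcal F_n(-1))$, the elements $ae\in S_n$ with $a\in H^0(\mathcal O(1))$ define a morphism $p_e$ from an open subset of $Y'_n$ to $\mathbb P(H^0(\mathcal O(1)))$. These open sets cover $Y'_n$.

If $M$, over any base, lies over $x$, then $p_e(M)=x$ wherever $p_e$ is defined. Indeed, the value of $ae$ on $M$ is $x^*a$ times a factor independent of $a$. This proves uniqueness.

By the finite local case and Lemma 2.1, the $p_e$ glue to a morphism $p:Y_n'\to X$. For the same reason, the maps $S_j\otimes\mathcal O\to M_j$ factor through $p^*\mathcal F_j$ on $Y'_{\max(j,n)}$. This proves existence.

Finally, suppose $u\in S_j\otimes A$ vanishes in $(\sigma x)^*\mathcal F_j$. Then $S_1u$ vanishes in $x^*\mathcal F_{j+1}$, so $M_1u=0$. Thus $\Psi M$ lies over $\sigma x$. ∎

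### End of the proof of Theorem 5.1

By noetherian induction, assume the theorem for all data satisfying (H) on proper closed subschemes of $X$. By Lemma 5.3, $T$ is a finitely generated right $S$-module, so $T_{n+1}=T_nS_1$ for $n\gg0$. We may therefore pass to a Veronese and assume that $\sigma$ fixes each component of $X$.

For a nonzero invariant ideal sheaf $J$, put $T_J=\bigoplus H^0(\mathcal F_n\cap JL_n)$. The induction hypothesis gives
$$T=S+T_J\quad\text{in large degree}.\tag{5.3}$$

*Claim: $S$ has a nonzero graded ideal $C$ with $CT_n\subseteq C$ for $n\gg0$.*

If $X$ is integral, then $T$ lies in the graded quotient ring of $S$. Take a common left denominator $c$ for generators of $T_S$, and put $C=ScT$.

Otherwise there are nonzero invariant ideals $J',J''$ with $J'J''=0$. Put $C=S\cap T_{J'}$. Applying (5.3) to $J''$ gives $CT_n\subseteq C$ for $n\gg0$.

Suppose that $C=0$. By induction, Proposition 5.5 applies to $S$ on $X'=V(J')$, giving $p:Y_\infty\to X'$. Let $x$ be a generic point of $\operatorname{Supp}J'$; it is periodic. Let $\iota:\operatorname{Spec}\mathcal O_x\to X$ be the natural map, let $M=\bigoplus\iota^*L_n$, and let $u=p(M)$.

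By equivariance, $u$ sends the closed point to a periodic point. So $u$ factors through $U$. Both $fu$ and $f\iota$ are given by the quotient $S_N\otimes\mathcal O_x\to M_N$. Since $f$ is an immersion, $\iota=u$ factors through $X'$. This contradicts $J'_x\ne0$ and proves the claim.

Write $\mathcal O_XC_n=J_nL_n$. By (5.2), $C_n=H^0(J_nL_n)$ for $n\gg0$. Since $C$ is finitely generated on both sides, there is $d$ such that
$$J_{n+1}=J_n\cdot\sigma^{n*}I=I\cdot\sigma^*J_n\qquad(n\ge d).$$
These ideals are nonzero, since $Z$ contains no associated point. Put $J=\sum_{i\in\mathbb Z}\sigma^{i*}J_d$. For $n\ge d$, the invariant ideal $J$ contains $J_n$ and agrees with it at every periodic point.

Lemma 4.1, applied to $(\mathcal F_n\cap JL_n)/J_nL_n$, shows that $T_J=C\subseteq S$ in large degree. By (5.3), $S=T$ in large degree. ∎

## 6. The coarse moduli scheme

**Proposition 6.1.** *Assume* (H) *and* (P1), *with $R=S$. Then $S\subseteq B(X,L,\sigma)$ is a blowup presentation. Moreover, $X$ satisfies* (b) *and the final assertions of Theorem B.*

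*Proof.* Theorem 5.1 and Proposition 5.5 give morphisms $p_n:Y_n'\to X$ for $n\gg0$. They exhibit $Y_n'$ as a closed subscheme of $\mathbb P(\mathcal F_n)$.

*Indeterminacy.* For periodic $x$, the point module $\bigoplus_j\mathcal F_{j,x}$ lifts $\operatorname{Spec}\mathcal O_x$ to $Y_\infty$. Associated points are periodic, so $p_n$ is schematically dominant. Hence $p_n$ is surjective, and it is an isomorphism over $X\smallsetminus Z_n$. This completes the proof of (P2).

Conversely, suppose $p_n$ has a section over $\operatorname{Spec}\mathcal O_x$. Then $\mathcal F_{n,x}$ has a free quotient of rank one. The kernel vanishes at the associated points of $\mathcal O_x$, so it is zero. Thus $I_{n,x}$ is principal, and (P1) forces $x\notin Z_n$. So the indeterminacy locus of $p^{-1}$ is $\bigcup_nZ_n$.

*Forward orbits.* Let $x\in X$, choose $y\in|Y_\infty|$ over $x$, and take $N$ large. By (D2), there are arbitrarily large $j$ with $\sigma^jx\notin Z_N$. For such a large $j$, Lemma 2.2(a) shows that every $p_n$ with $n\ge N$ has trivial fibre over $\sigma^jx$. Being schematically dominant, $p_n$ is an isomorphism near that point. Hence $\sigma^jx\notin Z_n$ for all $n$.

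*Bijectivity.* The maps $\sigma^{-j}p$ define a morphism $\mathsf H\to X$. It is surjective on $\mathbb K$-points, since the $p_n$ and the maps $Y'_{n+1}\to Y'_n$ are surjective. Two point modules over the same $\mathbb K$-point coincide after a shift that moves the point outside all $Z_n$. This gives injectivity.

*Corepresentability.* A morphism from $\mathsf H$ to a finite type scheme $X'$ is a sequence of morphisms $h_j:Y_\infty\to X'$ with $h_{j+1}\Psi=h_j$. By (F2), there are $n(j)$ and $\alpha_j:X\smallsetminus Z_{n(j)}\to X'$ with $h_j=\alpha_jp$ over this open set.

Put $\beta_j=\alpha_j\sigma^j$, defined on $U_j=\sigma^{-j}(X\smallsetminus Z_{n(j)})$. Each point lies in $U_j$ for all large $j$. For $i\le j$, we have $h_i=\beta_j\sigma^{-i}p$ over $\sigma^iU_j$.

A morphism on an open subset of $X$ is determined by its composite with $p$. This is because $p$ is surjective and lifts the local rings at associated points. So the $\beta_j$ glue to a unique $\beta:X\to X'$ with $h_i=\beta\sigma^{-i}p$ for all $i$. ∎

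Together with Proposition 4.2, this gives the criterion that we use twice below.

**Corollary 6.2.** *An algebra with a good model $X$ has a blowup presentation on $X$.*

## 7. Proof of Theorem B

Replace $R$ by $S=R/\mathfrak a$, written as in (3.2). Proposition 6.1 proves (a)⇒(b) and the final assertions. The shift is an automorphism of $\mathsf H$, so it induces an automorphism of any corepresenting scheme. Thus (b)⇒(c).

Assume (c). We construct a good model that is finite over $X_0$. By (F2), after increasing $N$, the equivariant morphism $p:Y_\infty\to X_0$ factors through $p_n:Y_n'\to X_0$ for $n\ge N$.

**Step 1. If $y\in|Y_\infty|$ is periodic, then $k(y)$ is finite over $k(p(y))$.**

Let $m$ be the period, and let $\Gamma_n$ be the closure of $y_n$. By Lemma 2.2(b), the maps $\phi^m,\psi^m:\Gamma_{N+m}\to\Gamma_N$ are birational. Choose a dense open $O\subseteq\Gamma_N$ over which $\phi^m$ is invertible and on which $s=\psi^m\phi^{-m}$ is an open immersion.

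Let $G$ be the set of $\mathbb K$-points whose forward $s$-orbit stays in $O$. It is the complement of countably many proper closed subsets, so it is nonempty. For $z\in G$, the overlapping sequences $\phi^{-m}(s^jz)$ concatenate to a point module, by (2.1). Distinct $z$ give distinct tails, because $s$ is injective on $O$.

If $p_N|_{\Gamma_N}$ were not generically finite, its fibre through a point of $G$ would have positive dimension there. It would then contain uncountably many points of $G$, contradicting (c).

**Step 2. For $n\ge N$, the map $p_n$ is finite over a neighbourhood of each periodic $x\in X_0$.**

Let $y$ be periodic and lie over $x$. The minimal primes of $\mathfrak m_x\mathcal O_y$ give periodic points over $x$. By Step 1 these are closed in the fibre. Hence $y_N$ is isolated in $p_N^{-1}(x)$. Since $y_N$ determines $y$, there are finitely many such $y$.

The nonperiodic points over the orbit of $x$ therefore form a constructibly closed subset of $|Y_\infty|$. This subset is $\Psi$-stable by Lemma 2.2(b), so it is empty by Lemma 2.2(c). Thus $p_n^{-1}(x)$ is finite, and Step 2 follows from properness.

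The ring $B_x=(p_{n*}\mathcal O_{Y'_n})_x$ is finite over $\mathcal O_x$. Its localizations at maximal ideals are the rings $\mathcal O_y$ with $y$ over $x$. By Lemma 2.2(b), $B_x$ is independent of $n\ge N$, and $\psi$ induces an isomorphism $B_{\sigma x}\cong B_x$.

On $X_0$, put $\mathcal Q=(p\delta)_*\mathcal O$ and $\mathcal F_n=\mathcal O_{X_0}V_n$. Let $\bar B_x$ be the image of $B_x$ in $\mathcal Q_x$.

**Step 3. For all large $n$ and all periodic $x$, we have $\mathcal F_{n,x}=\bar B_xu$ for a unit $u\in\mathcal Q_x$.**

Since $B_x$ is semilocal and $k$ is infinite, each coordinate line bundle on $\operatorname{Spec}B_x$ is generated by one element of $S_1$. So in $\mathcal Q_x$ we can write $\sigma^i(V)=u_iP_i$, where $u_i$ is a unit and $1\in P_i\subseteq\bar B_x$.

Any $N$ consecutive spaces $P_j,\dots,P_{j+N-1}$ generate $\bar B_x$ as an $\mathcal O_x$-algebra. Indeed, $\psi^j$ identifies $\operatorname{Spec}B_x$ with a closed subscheme of $\operatorname{Spec}\mathcal O_{\sigma^jx}\times\mathbb P^{\times N}$.

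The modules $D_n=\mathcal O_xP_0\cdots P_{n-1}+\mathfrak m_x\bar B_x$ increase with $n$. If $D_n=D_{n+N}$, then $D_n$ contains $1$ and is stable under a set of algebra generators, so $D_n=\bar B_x$. By Nakayama's lemma, the claim holds for $n\ge N\dim_{k(x)}(B_x/\mathfrak m_xB_x)$. This number is bounded independently of $x$, since $p_{N*}\mathcal O$ is coherent.

**Step 4. The algebras $\mathcal B_n=\{a\in\mathcal Q:a\mathcal F_n\subseteq\mathcal F_n\}$ stabilize at a $\sigma$-invariant coherent algebra $\mathcal B$.**

Each $\mathcal B_n$ is coherent, being contained in $\mathcal F_n$, and $\mathcal B_n\subseteq\mathcal B_{n+1}$. Work over an affine open set $\operatorname{Spec}A\subseteq X_0$. Let $\mathfrak n$ be the nilradical of $\mathcal Q(\operatorname{Spec}A)$. For a submodule $E$, let $\operatorname{gr}^iE$ be the image of $E\cap\mathfrak n^i$ in $\mathfrak n^i/\mathfrak n^{i+1}$.

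The module $\bigoplus_n\operatorname{gr}^i\mathcal F_n$ is finite over $A\otimes S$. Since $1\in V$, there is a finitely generated $A$-submodule $G\subseteq\mathfrak n^i/\mathfrak n^{i+1}$ with $\operatorname{gr}^i\mathcal F_n\subseteq GV_n$ for all $n$.

For each residue field $\kappa$ of $\mathcal Q(\operatorname{Spec}A)$, let $D_\kappa$ be the integral closure of the image of $A$ in $\kappa$. By Step 1, it is finite over $A$ and has fraction field $\kappa$. The module $\mathfrak n^i/\mathfrak n^{i+1}$ is a direct sum of finite-dimensional $\kappa$-vector spaces. Choose bases in which the elements of $G$ have coordinates in the rings $D_\kappa$.

If $a\in\operatorname{gr}^i\mathcal B_n$, then $aV_n\subseteq GV_n$. So each coordinate of $a$ preserves the nonzero fractional ideal $D_\kappa V_n$, and therefore lies in $D_\kappa$. Thus all the $\operatorname{gr}^i\mathcal B_n$ lie in one finitely generated $A$-module. It follows that the $\mathcal B_n$ stabilize.

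The same argument on the left shows that the $\sigma^{-n*}\mathcal B_n$ stabilize. Hence $\mathcal B_n=\mathcal B_{n+1}=\sigma^*\mathcal B_n$ for $n\gg0$.

**Step 5. Conclusion.**

Put $X=\operatorname{Spec}_{X_0}\mathcal B$. It is projective, $\sigma$ lifts to it, and (G1) holds. By Step 3, $\mathcal B$ agrees with the image of $p_{N*}\mathcal O$ in $\mathcal Q$ at every periodic point. So the two agree on an open set $U_0\supseteq\operatorname{Per}X_0$, over which we may assume that $p_N$ is finite.

Over $U_0$, the scheme $X$ is then a closed subscheme of $p_N^{-1}(U_0)$, compatibly with $\delta$. This is (G2). Corollary 6.2 gives (a). ∎

## 8. Proof of Theorem C

Put $K=k(X_0)$, and write $R\subseteq K[t;\sigma]$ as in (3.2). Let $W_n\subseteq Y_n$ be the closure of $\delta_n$. Increase $N$ so that $W=W_N$ has function field $K$.

Let $\Pi$ be the set of periodic points of $\varprojlim|W_n|$. By Lemma 2.2(b), we may regard $\Pi$ as a subset of $W$, and each $W_n\to W$ is an isomorphism near each $y\in\Pi$. The local rings $A_y=\mathcal O_{W,y}\subseteq K$ satisfy $\sigma(A_{\Psi y})=A_y$.

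We construct a good model by an equivariant blowup followed by an equivariant contraction.

**Step 1. Blowing up.** Choose an invertible subsheaf $\mathcal D\subseteq K$ on $X_0$ such that $I=\mathcal DV_N$ is an ideal sheaf. Let $X_1$ be the blowup of the invariant ideal $\sum_{j\in\mathbb Z}\sigma^{j*}I$. Then $\sigma$ lifts to $X_1$. We claim that the birational map $f:X_1\dashrightarrow W$ is regular at every periodic point $x$, with $f(x)\in\Pi$.

At $x$ the sum becomes principal, so one summand generates it. Hence $I\mathcal O_{x'}$ is principal at some point $x'$ of the orbit of $x$. So $f$ is regular at $x'$.

Let $G_n\subseteq X_1\times W_n$ be the closure of the graph. Apply Lemma 2.2(c) to the points of $\varprojlim|G_n|$ over the orbit of $x$. This gives a periodic point over $x'$, so $y=f(x')$ lies in $\Pi$. Then $\mathcal O_{\sigma^ix'}$ dominates $A_{\Psi^iy}$ for every $i\ge0$, which proves the claim.

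**Step 2. Properness near $\Pi$.** For $y\in\Pi$, put $G_y=G_N\times_W\operatorname{Spec}A_y$. This is the closure of $\operatorname{Spec}K$ in $X_1\times\operatorname{Spec}A_y$. So $\sigma$ induces isomorphisms
$$G_y\cong G_{\Psi y}.\tag{8.1}$$

The points of $G_y$ over the indeterminacy locus of $f$ are those at which $G_y\to X_1$ is not an isomorphism on local rings. They form a closed set invariant under a power of $\sigma$. By (D1) and Step 1, this set is empty.

Hence there are open sets $W^\circ\supseteq\Pi$ in $W$ and $U\supseteq\operatorname{Per}X_1$ in $X_1$ such that $f:U\to W^\circ$ is a proper morphism. After removing from $W^\circ$ finitely many closed sets disjoint from $\Pi$, we may assume that:

- the image of each irreducible component of $E^\circ=U\times_{W^\circ}U$ meets $\Pi$;
- each associated point of $f_*\mathcal O_U/\mathcal O_{W^\circ}$ specializes to a point of $\Pi$.

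Localize at the points of $\Pi$ and use (8.1). It follows that $\sigma\times\sigma$ permutes the generic points of $E^\circ$. It also follows that the associated points just mentioned are periodic, so they belong to $\Pi$.

**Step 3. Contracting.** Let $E$ be the closure of $E^\circ$ in $X_1\times X_1$. It is invariant. For $x\in X_1$, put $E(x)=\operatorname{pr}_2(E\cap\operatorname{pr}_1^{-1}x)$. Since $E^\circ\to U$ is proper, $E(x)=f^{-1}f(x)$ for $x\in U$. Inside $K$, define
$$\mathcal O'_x=\bigcap_{x'\in E(x)}\mathcal O_{X_1,x'}\ \cap\ \bigcap_yA_y,$$
where $y$ runs over the points of $\Pi$ such that the closure of $f^{-1}(y)$ in $X_1$ meets $E(x)$. This definition is equivariant: $\sigma(\mathcal O'_{\sigma x})=\mathcal O'_x$.

Let $x\in U$. By properness, the first intersection is $(f_*\mathcal O_U)_{f(x)}$, and the second runs over those $y\in\Pi$ that specialize to $f(x)$. These $y$ include all associated points of the stalk of $f_*\mathcal O_U/\mathcal O_{W^\circ}$ at $f(x)$. Therefore
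$$\mathcal O'_x=\mathcal O_{W,f(x)}\qquad(x\in U).$$

Let $X=\{\mathcal O'_x:x\in X_1\}$. By (D2), this set is a finite union of translates of the set of local rings of $W^\circ$.

Every valuation ring of $K/k$ dominates exactly one member of $X$. To see this, let $x$ be its centre on $X_1$. Translating $x$ into $U$ shows that it dominates $\mathcal O'_x$. Suppose it also dominates $\mathcal O'_{x_1}$, and translate so that $x_1\in U$. Its centre on $W$ is then $f(x_1)$. Properness gives $x\in U$ and $f(x)=f(x_1)$, so $\mathcal O'_x=\mathcal O'_{x_1}$.

Thus $X$ is the set of local rings of a complete variety with function field $K$ [ZS, Chapter VI, §17]. This variety contains $W^\circ$ as an open set, $\sigma$ acts on it, and $X_1\to X$ is an equivariant birational morphism.

Each periodic point of $X$ lifts to a periodic point of $X_1$, namely a generic point of its fibre. Hence $\operatorname{Per}X\subseteq W^\circ$. So $X$ is a good model, and Corollary 6.2 applies. ∎

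## 9. Corollary D and examples

*Proof of Corollary D.* The first assertion follows from Theorems A and B, with $\mathbb K=k$. Under (iv), the scheme $Z$ has countably many points, so it is finite.

Now let $X$ be a variety. Since $Z$ is finite and has no periodic points, there is $e$ with $\mathfrak m_x^e\subseteq I_{n,x}$ for all $n$ and all closed points $x$. Let $z\in Z$, and suppose that a proper closed set $W$ contains $\sigma^{-j}z$ for infinitely many $j>0$. Put $G=I_W^e$.

The right module $\bigoplus(G\cap I_n)L_n$ is finite. So there is $d$ such that
$$G\cap I_n=(G\cap I_d)\,\sigma^{d*}I_{n-d}\qquad(n\ge d).$$
At $x=\sigma^{-j}z\in W$ with $d\le j<n$, this gives $G_x\subseteq\mathfrak m_xG_x$. That is impossible, since $G_x\ne0$. The forward half of the orbit is treated in the same way on the left. ∎

The examples use the following data. Let $k=\mathbb C$, and let $\sigma=\operatorname{diag}(1,a,b)$ act on $\mathbb P^2$, with $a,b$ algebraically independent over $\mathbb Q$. The point $z=(1:1:1)$ has critically dense orbit. For a finite subscheme $Z$ supported at $z$ and a suitable $e\ge3$, the algebra $R(\mathbb P^2,\mathcal O(e),\sigma,Z)$ is noetherian and generated in degree one ([RS0]; see [NS1, §2]).

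**Example 9.1 (centres of positive dimension).** Let $R'$ be this algebra for $Z=\{z\}$. Let $C$ be the homogeneous coordinate ring of any projective scheme $F$ of positive dimension. The Segre product $R=\bigoplus R'_n\otimes C_n$ is noetherian, because it is the degree-zero part of the noetherian $\mathbb Z$-graded ring $R'\otimes C$.

By the Künneth formula, $R$ has a blowup presentation on $\mathbb P^2\times F$ with centre $\{z\}\times F$. So Theorem B applies. The theorem of [RZ] does not apply, since $R$ surjects onto $R'$, which is not strongly noetherian. The theorem of [NS] does not apply, since (iv) fails.

**Example 9.2 (a non-noetherian point space).** Take $Z=V(\mathfrak m_z^2)$. Then $R_1$ immerses $\mathbb P^2\smallsetminus\{z\}$. By Proposition 6.1, all of (i)–(iv) hold.

For $j\ge0$, the fibre of $\mathcal F_n$ at $\sigma^{-j}z$ has dimension one when $n\le j$. When $n>j$, it is a copy of the three-dimensional space $\mathfrak m_z^2/\mathfrak m_z^3$, and multiplication identifies these copies up to scalars. Each one-dimensional quotient of this space therefore defines a point module.

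Hence, for $n\gg0$, the scheme $Y_n'\subseteq\mathbb P(\mathcal F_n)$ contains $n$ disjoint planes, one over each $\sigma^{-j}z$ with $0\le j<n$. Since $\dim\mathbb P(\mathcal F_n)=2$, these planes are irreducible components of $Y_n'$.

A noetherian scheme surjecting onto $Y_\infty$ would have dense image in every $Y'_n$, and so would bound the number of their components. Thus $Y_\infty$ has no noetherian atlas. This disproves [NS, Theorem 1.2(3)] as stated there, and also the final conjecture of [NS]. It does not affect the result of [NS1] that the single component $\varprojlim\operatorname{Bl}_{I_n}X$ is noetherian.
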